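\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\s{\sigma}
\def\t{\tau}
\def\l{\lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\kk{\mathbf k}
\def\tW{\tilde W}
\def\tT{\tilde T}
\def\tS{\tilde{\mathbb S}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\BR}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}
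\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Components of affine Lusztig varieties]{Irreducible components of affine Lusztig varieties via Steinberg modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split loop group and an element with integral Newton point, X.~He showed that an affine Lusztig variety and the associated affine Deligne--Lusztig variety have, in most cases, the same number of centralizer orbits on top-dimensional components. His proof rests on the solution of the Zhu--Rapoport conjecture on stabilizers of components.

We give a short proof that does not. The point is that spherical Hecke operators vanish on modules induced from a rank-one Steinberg character, while the leading coefficient of their trace is a sum of nonnegative numbers. The same computation gives Chi's conjecture for integral Newton points, without the Chen--Zhu conjecture. We also correct He's general enumeration formula, which fails for $\Sp_8$.
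\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Affine Lusztig varieties and their twisted analogues}
Let $\kk$ be an algebraically closed field. Let $L$ be $\kk(\!(\e)\!)$ or, in characteristic $p$, the fraction field of the Witt vectors of $\kk$. Fix a connected reductive group $\bG$ over $L$ whose relative Weyl group $W_0$ has order invertible in $\kk$. We write $\breve G=\bG(L)$, $\CI$ for an Iwahori subgroup, and $\tW$ for the Iwahori--Weyl group.

To a regular semisimple element $\g\in\breve G$, He \cite{HeALV} attaches a group $\bG'$ over $\mathbb F_q(\!(\e)\!)$ with the same Iwahori--Weyl group, together with a $\s$-conjugacy class $[b]$. For $w\in\tW$ one then has an affine Lusztig variety and an affine Deligne--Lusztig variety:
\[
Y_w(\g)=\{g\CI;\ g\i\g g\in\CI\dot w\CI\},\qquad
X_w(b)=\{g\CI';\ g\i b\s(g)\in\CI'\dot w\CI'\}.
\]
For split groups, hyperspecial double cosets give varieties $Y_\mu(\g)$ and $X_\mu(b)$ in the same way. The centralizer $Z_{\breve G}(\g)$ acts on the varieties $Y$, and the $\s$-centralizer $J_b$ acts on the varieties $X$. In each case $n(\cdot)$ denotes the number of orbits on the set of irreducible components of top dimension.

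\subsection{Main results}
The numbers $n(Y_w(\g))$ are the subject of \cite{He25}. We treat the three theorems of that paper in their original order. The first is stated in terms of reduction trees (\S\ref{sec:tree}).

\begin{theorem}\label{thm:enum}
Suppose that $Y_w(\g)\ne\emptyset$, and fix a reduction tree of $w$. Then
\[
n(Y_w(\g))=\sum_{\underline p}n(Y_{\en(\underline p)}(\g)),
\]
the sum being over the paths with $\ell(\underline p)+\dim Y_{\en(\underline p)}(\g)=\dim Y_w(\g)$. There are exactly $n(X_w(b))$ such paths.
\end{theorem}

In \cite[Theorems 0.1 and 2.8]{He25}, each summand is replaced by the corresponding number for an affine Springer fiber. \emph{In that form the statement is false}: in \S\ref{sec:example} we give an example where its two sides are $4$ and $3$. Theorem \ref{thm:enum} is the corrected form.

Our principal aim is the comparison theorem \cite[Theorems 0.2 and 3.6]{He25}, which we prove under exactly the original hypotheses. The notation is recalled in \S\ref{sec:notation}.

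\begin{theorem}\label{thm:main}
Assume that $\bG$ is split and that $\g$ has integral Newton point. Let $w=xt^\mu y$ be in normal form, with $\mu$ regular or $x=w_0$. If $\dim X_w(b)$ equals the virtual dimension $d_w(b)$, then
\[
n(Y_w(\g))=n(X_w(b)).
\]
\end{theorem}

The method also gives \cite[Theorems 0.3 and 3.7]{He25}, the integral case of a conjecture of Chi \cite{Chi}. Let $V_\mu$ be the irreducible representation of the dual group with highest weight $\mu$.

\begin{theorem}\label{thm:chi}
Assume that $\bG$ is split and that $\g$ has integral Newton point $\nu$. If $Y_\mu(\g)\ne\emptyset$, then $n(Y_\mu(\g))=\dim V_\mu(\nu)$.
\end{theorem}

\subsection{Earlier work}
He's proof of Theorem \ref{thm:main} needs to know that the relevant paths end in hyperspecial parahoric subgroups. He deduces this from the description of the stabilizers of the components of $X_\mu(b)$, due to Nie \cite{Nie} and He--Zhou--Zhu \cite{HZZ}. For the $b$ considered here, that description goes back to Xiao--Zhu \cite{XZ}, who use Littelmann paths. Zhou--Zhu \cite{ZZ} gave another proof through the base change fundamental lemma. At the end of a path, He combines a dimension theorem of Lusztig \cite{Lu11}, an irreducibility statement of He--La \cite{HL}, and a transitivity theorem of Ng\^o and Chi \cite{Ngo,Chi,Chi2}. For Theorem \ref{thm:chi} he also uses the Chen--Zhu conjecture, proved in \cite{Nie,ZZ}.

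Shimada \cite{Sh} has recently extended the transitivity theorem to very special parahoric subgroups and applied it to Chi's conjecture for all Newton points. That application takes the results of \cite{He25} as input.

None of the theorems mentioned in this subsection is used below.

\subsection{Strategy}
We keep the outline of \cite{He25} and replace the arguments in both of its parts.
\begin{itemize}
\item \emph{Base case} (Section 2). A path that ends in a hyperspecial subgroup contributes one orbit. This follows from a dimension count on the finite flag variety and Hensel's lemma.
\item \emph{Inductive step} (Section 3). A reduction tree of $w$ computes the trace of $T_w$ on any module over the affine Hecke algebra. We take a module induced from a rank-one Steinberg character. It has no spherical vector, so the sum of the $T_w$ over $W_0t^\mu W_0$ has trace zero. Every path of maximal degree contributes a nonnegative number to the leading coefficient. For a suitable module, a path that does not end in a hyperspecial subgroup would contribute a positive number. So there is no such path.
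\end{itemize}
Besides classical facts on reductive groups and Hecke algebras, we quote only Theorems \ref{thm:HN}--\ref{thm:ALV}. They predate \cite{He25} and are also among its inputs.

Reading components off the leading term of a trace is an idea from \cite{He14,ZZ,HZZ}, and traces of minimal length elements on induced modules are studied in \cite{CH}. The use of the non-spherical modules appears to be new. Other borrowed ideas are credited where they occur.

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}
From now on $\bG$ is split. (Theorems \ref{thm:HN}, \ref{thm:ADLV}(a), \ref{thm:ALV}(a) and \S\ref{sec:tree} do not need this, so Theorem \ref{thm:enum} will be proved in general.) Let $\CO$ be the valuation ring of $L$ and $\Lambda$ the coweight lattice. Then $\tW=\Lambda\rtimes W_0$, with simple reflections $\tS\supset\mathbb S$. We represent $t^\l$ by the value of $\l$ at a uniformizer. Let $W_\l\subset W_0$ be the stabilizer of $\l$, let $w_0$ be the longest element of $W_0$, and let $\rho$ be the half sum of the positive roots.

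We choose $\CI$ as in \cite{He25}. Each $w\in\tW$ has a unique \emph{normal form} $xt^\mu y$, with $x,y\in W_0$, $\mu$ dominant and $y$ minimal in $W_\mu y$, and
\begin{equation}\label{eq:length}
\ell(xt^\mu y)=\ell(x)+\<\mu,2\rho\>-\ell(y).
\end{equation}
Put
\[
\d(w)=\tfrac12\bigl(\ell(w)+\ell(yx)\bigr),\qquad
d_w(b)=\d(w)-\<\nu_b,\rho\>-\tfrac12\df(b).
\]
Here $\nu_b$ is the dominant Newton point, and $\df(b)\ge0$ is the difference between the split ranks of $\bG'$ and of the $\s$-centralizer of $b$. It vanishes exactly when $[b]$ contains a translation.

The group $\bG'$ is any residually split group with an identification of its Iwahori--Weyl group with $\tW$, preserving lengths and the semidirect decomposition. The class $[b]$ has the same Newton and Kottwitz invariants as $\g$. We say that $\g$ has \emph{integral Newton point} $\nu$ if $[b]=[t^\nu]$ with $\nu\in\Lambda$ dominant.

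The varieties $X_w(b)$ and $Y_w(\g)$ are locally of finite type (see \cite{KL,Chi2} for affine Springer fibers). In mixed characteristic this is meant up to perfection, which affects neither dimensions nor components.

\subsection{Minimal length elements}
Write $w\approx w'$ if $w'$ is obtained from $w$ by successive length-preserving conjugations by simple reflections. Each nontrivial step has the form $w_1w_2\mapsto w_2w_1$, with lengths adding on both sides. An element $\t$ is \emph{straight} if $\ell(\t^k)=k\ell(\t)$ for all $k\ge1$. Translations are straight.

We call an element \emph{standard} if it has minimal length in its conjugacy class and is written as $u\t$, where
\begin{itemize}
\item $u\in W_K$ for a subset $K\subset\tS$ with $W_K$ finite;
\item $\t$ is straight, minimal in $W_K\t$, and satisfies $\t K\t\i=K$.
\end{itemize}
We always take $K$ as small as possible.

\begin{theorem}[{\cite[Propositions 2.4 and 2.7, Theorem 2.10]{HN}}]\label{thm:HN}
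Let $w\in\tW$. Either $w\approx u\t$ for a standard element $u\t$, or there are $w'\approx w$ and $s\in\tS$ with $\ell(sw's)=\ell(w')-2$.
\end{theorem}

A translation that normalizes $W_K$ centralizes it, since a finite group contains no nontrivial translation. So if $\t=t^\l$, then $K=\supp(u)$ and the projection $\tW\to W_0$ embeds $W_K$ in $W_\l$. We call a standard element \emph{special} if $\t=t^\l$ and $W_K$ maps onto $W_\l$. For translations $\t$, this is the notion called very special in \cite{He25}.

\subsection{Dimension formulas}

\begin{theorem}\label{thm:ADLV}
{\rm (a) (\cite[Theorems 3.5, 3.7, and 4.8 with its proof]{He14})} The map $\t\mapsto[\dot\t]$ is a bijection from conjugacy classes of straight elements to $\s$-conjugacy classes, and $\ell(\t)=\<\nu_{\dot\t},2\rho\>$. If $u\t$ is standard, then $X_{u\t}(b)$ is nonempty exactly when $[b]=[\dot\t]$. In that case it has dimension $\ell(u)$, and $n(X_{u\t}(b))=1$.

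{\rm (b) (\cite{GHKR,Vi})} If $\bG'$ is split and $X_\mu(b)\neq\emptyset$, then $\dim X_\mu(b)=\<\mu-\nu_b,\rho\>-\frac12\df(b)$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 4.4]{HeALV}}]\label{thm:ALV}
{\rm (a)} There is an integer $D$, depending only on $\g$, with the following property. For every $w$, the varieties $Y_w(\g)$ and $X_w(b)$ are either both empty or satisfy $\dim Y_w(\g)=\dim X_w(b)+D$.

{\rm (b)} Let $w=ut^\l$ be standard, let $\bM$ be the centralizer of $\l$, and put $\CI_M=\CI\cap\breve M$. If $Y_w(\g)\ne\emptyset$, then $\g$ is conjugate to an element of $\CI_M\dot w\CI_M$. For $\g$ in this double coset, $Z_{\breve G}(\g)\subset\breve M$ and $Y_w(\g)=Y^{\bM}_w(\g)$.
\end{theorem}

\subsection{The affine Hecke algebra}
Let $\CH$ be the Hecke algebra of $\tW$ over $\BR[v^{\pm1}]$, with basis $T_w$ and relations $(T_s+1)(T_s-v^2)=0$. Put $\tT_w=v^{-\ell(w)}T_w$. If $w\approx w'$, then $T_w$ and $T_{w'}$ are conjugate in $\CH$.

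We use the Bernstein presentation \cite[\S3]{Lu89}. The elements $\theta_\l=\tT_{t^\l}$, for $\l$ dominant, extend to a homomorphism $\theta:\Lambda\to\CH^\times$. The products $\tT_x\theta_\l$, for $x\in W_0$ and $\l\in\Lambda$, form a basis. For a simple root $\a$ and $s=s_\a$,
\begin{equation}\label{eq:bernstein}
\theta_\l\tT_s-\tT_s\theta_{s\l}=(v-v\i)\,\frac{\theta_\l-\theta_{s\l}}{1-\theta_{-\a^\vee}}.
\end{equation}
Let $\CA$ be the span of the $\theta_\l$. At $v=1$, the algebra $\CH$ becomes $\BR[\tW]$ and $\theta_\l$ becomes $t^\l$.

For $W_K$ finite, let $\CH_K$ be the corresponding subalgebra. After extending scalars to $\BR(v)$, it contains the central idempotent
\[
e_K=\sum_{y\in W_K}T_y\Big/\sum_{y\in W_K}v^{2\ell(y)},
\]
which satisfies $T_se_K=v^2e_K$ for $s\in K$.

\section{Counting irreducible components}

\subsection{Reduction trees}\label{sec:tree}
Following \cite{HNY}, a \emph{reduction tree} of $w$ is defined by induction on $\ell(w)$. In the first case of Theorem \ref{thm:HN}, it is a single vertex labelled $u\t$. In the second case, it consists of a root joined by one edge to a tree of $w's\approx sw'$ and by another to a tree of $sw's$.

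A \emph{path} $\underline p$ runs from the root to a leaf. It has $\ell(\underline p)$ edges and ends at a standard element $\en(\underline p)=u\t$. The \emph{class} of $\underline p$ is $[\dot\t]$, and its \emph{degree} is
\[
\deg\underline p=\ell(\underline p)+\ell(u)+\tfrac12\ell(\t).
\]

\begin{proposition}\label{prop:tree}
Suppose that $X_w(b)\ne\emptyset$, and fix a reduction tree of $w$. Then $\dim X_w(b)+\<\nu_b,\rho\>$ is the largest degree of a path of class $[b]$. If $R$ is the set of paths of class $[b]$ with this degree, then
\[
n(X_w(b))=\sharp R,\qquad n(Y_w(\g))=\sum_{\underline p\in R}n(Y_{\en(\underline p)}(\g)).
\]
\end{proposition}

\begin{proof}
This is the reduction of Deligne and Lusztig \cite[proof of Theorem 1.6]{DL}. Let $\phi$ be $\g$ or $b\s$, acting on the affine flag variety. Indicate relative position by a labelled arrow, and put $Z_w=\{f;\ f\xrightarrow{w}\phi f\}$.

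Suppose that lengths add in both $w_1w_2$ and $w_2w_1$. Send $f\in Z_{w_1w_2}$ to the unique $f_1$ with $f\xrightarrow{w_1}f_1\xrightarrow{w_2}\phi f$. This map $Z_{w_1w_2}\to Z_{w_2w_1}$ is a universal homeomorphism, since its composite with the analogous map in the other direction is $\phi$.

Suppose that $\ell(sws)=\ell(w)-2$. Each $f\in Z_w$ determines a unique chain
\[
f\xrightarrow{s}f_1\xrightarrow{sws}f_2\xrightarrow{s}\phi f .
\]
If $f_2=\phi f_1$, then $f_1\in Z_{sws}$, and $f$ may be any point other than $f_1$ on the line of type $s$ through $f_1$. Otherwise $f_1\in Z_{sw}$, and $f$ may be any point of that line other than $f_1$ and $\phi\i f_2$. So, up to universal homeomorphism, $Z_w$ is the union of a closed $\mathbb A^1$-bundle over $Z_{sws}$ and an open $\mathbb G_m$-bundle over $Z_{sw}$.

All these maps commute with the centralizer of $\phi$. Hence $Z_w$ is a disjoint union of invariant locally closed pieces, one for each path. The piece of $\underline p$ has dimension $\ell(\underline p)+\dim Z_{\en(\underline p)}$, and its components correspond equivariantly to those of $Z_{\en(\underline p)}$. By Theorems \ref{thm:ADLV}(a) and \ref{thm:ALV}(a), the piece is nonempty exactly when $\underline p$ has class $[b]$. Its dimension is then $\deg\underline p-\<\nu_b,\rho\>$ for $\phi=b\s$, and $D$ more than this for $\phi=\g$. The proposition follows.
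\end{proof}

This also proves Theorem \ref{thm:enum}.

The same tree computes traces. If $\ell(sws)=\ell(w)-2$, then modulo commutators
\[
T_w=T_sT_{sws}T_s\equiv T_s^2T_{sws}=(v^2-1)T_{ws}+v^2T_{sws}.
\]
So for any $\CH$-module $E$ that is free of finite rank over $\BR[v^{\pm1}]$,
\begin{equation}\label{eq:trace}
\tr(T_w,E)=\sum_{\underline p}v^{2\deg\underline p}\,\bigl(1+O(v\i)\bigr)\;v^{-\ell(u)}\tr(\tT_{u\t},E),\qquad u\t=\en(\underline p).
\end{equation}

\subsection{Finite Lusztig varieties}
Let $H$ be a connected reductive group over $\kk$, with Borel subgroup $B=TU$ and flag variety $\CB$ of dimension $N$. For $u$ in its Weyl group and $h\in H$, put
\[
\CY_u(h)=\{f\in\CB;\ f\xrightarrow{u}hf\},\qquad e(h)=\dim\CY_1(h).
\]
We use three classical facts (\cite{St}, \cite[Chapters 4 and 6]{Hu}). The class of $h$ has dimension $2N-2e(h)$. The element $h$ is regular exactly when $e(h)=0$. For $t\in T$, the regular elements of $tU$ are conjugate to each other and form a dense open subset.

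\begin{lemma}\label{lem:finite}
Suppose that $u$ has full support.
\begin{enumerate}
\item If $h$ is not regular, then $\dim\CY_u(h)<\ell(u)+e(h)$.
\item If $h$ is regular, then $\dim\CY_u(h)=\ell(u)$, and $Z_H(h)$ is transitive on the components of this dimension.
\end{enumerate}
\end{lemma}

Part (2) is essentially \cite[Proposition 3.3]{HL}. The stratification below is the one used there. A remark on Schubert varieties replaces the point count, and gives (1) as well.

\begin{proof}
Let $C$ be the class of $h$. Counting pairs $(c,f)\in C\times\CB$ with $cf=f$ gives $\dim(C\cap B)=N-e(h)$. As $C$ meets only finitely many cosets $tU$, one of them satisfies $\dim(C\cap tU)=N-e(h)$. For the moment let $u$ be arbitrary, and set
\[
\Omega=\{(c,f)\in tU\times\CB;\ f\xrightarrow{u}cf\}.
\]
The part of $\Omega$ over $C\cap tU$ has dimension $N-e(h)+\dim\CY_u(h)$.

Let $\Omega_y$ be the part where $f$ lies in the Schubert cell $\CB_y=U\dot yB/B\cong\mathbb A^{\ell(y)}$. Conjugation by $U$ moves $f$ to $\dot yB$. The map $c\mapsto c\dot yB$ is a trivial fibration $tU\to\CB_y$ with fiber $\mathbb A^{N-\ell(y)}$. Therefore
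\[
\Omega_y\cong\mathbb A^N\times(\CB_y\cap\dot y\CB_u).
\]
So $\dim\Omega\le N+\ell(u)$, and
\begin{equation}\label{eq:weak}
\dim\CY_u(h)\le\ell(u)+e(h)\quad\text{for all $u$ and $h$.}
\end{equation}

Now let $u$ have full support. If $y$ is not the longest element, choose a simple reflection $s$ with $ys>y$. Since $s\le u$, the point $\dot y\dot sB$ lies in the closure of the irreducible variety $\dot y\CB_u$. It does not lie in the closure of $\CB_y$. Hence $\dim\Omega_y<N+\ell(u)$. If $y$ is the longest element, then $\CB_y$ is open, so $\Omega_y$ is irreducible or empty. Thus \emph{$\Omega$ has at most one component of dimension $N+\ell(u)$.}

Let $c$ be regular. In $\CB\times\CB$, intersect the graph of $c$ with the closure of the orbit of type $u$. The result is $\bigcup_{u'\le u}\CY_{u'}(c)$. It is nonempty, so it has dimension at least $\ell(u)$. By \eqref{eq:weak} for the $u'\le u$, we get $\dim\CY_u(c)=\ell(u)$. So the open part of $\Omega$ over the regular elements has dimension $N+\ell(u)$, and its complement has smaller dimension. This proves (1).

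Finally let $h$ be regular. Let $A$ be the union of one $Z_H(h)$-orbit of top-dimensional components of $\CY_u(h)$. The pairs $(khk\i,kf)\in\Omega$ with $k\in H$ and $f\in A$ form a constructible set of dimension $N+\ell(u)$. Two different orbits would give two such sets meeting in smaller dimension, which is impossible.
\end{proof}

\subsection{The regular locus}
The next lemma is the smoothness argument behind \cite[Lemme 3.3.1]{Ngo} and \cite[Lemma 7.5]{Chi2}; see also \cite[\S2.2]{Sh}. We need to prescribe the reduction of the conjugating element, so we include the proof. A bar denotes reduction to $\kk$.

\begin{lemma}\label{lem:hensel}
Let $\bH$ be a split reductive group over $\CO$ with simply connected derived group, and suppose that the order of its Weyl group is invertible in $\kk$. Let $h_1,h_2\in\bH(\CO)$ be conjugate in $\bH(L)$, with $\bar h_1$ and $\bar h_2$ regular. Then $\bar h_1$ and $\bar h_2$ are conjugate. Moreover, every $\bar k$ with $\bar k\bar h_1\bar k\i=\bar h_2$ lifts to some $k\in\bH(\CO)$ with $kh_1k\i=h_2$.
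\end{lemma}

\begin{proof}
Let $\chi$ be the adjoint quotient map of $\bH$ over $\CO$. By Steinberg \cite[Theorems 6.11 and 8.1]{St}, the points of $\bH_\kk$ where $\chi$ is smooth are the regular elements, and those in a given fiber form one class. Since $\chi(h_1)=\chi(h_2)$, the first claim follows.

Let $V$ be the intersection of $\chi\i(\chi(h_1))$ with the smooth locus of $\chi$. It is a smooth $\CO$-scheme containing $h_1$ and $h_2$, and its special fiber is the class of $\bar h_1$. Consider the map $\bH\to V$, $k\mapsto kh_1k\i$. On special fibers it is the orbit map, which is smooth because the characteristic is zero or very good \cite[Theorem 1.2]{BMRT}. So the map is smooth at $\bar k$, and Hensel's lemma applies.
\end{proof}

\begin{proposition}\label{prop:base}
If $w=ut^\l$ is special and $Y_w(\g)\ne\emptyset$, then $n(Y_w(\g))=1$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:ALV}(b), we may assume that $\g\in\CI_M\dot w\CI_M$. Let $\CP\supset\CI_M$ be the parahoric subgroup of $\breve M$ of type $K$. Since $w$ is special and $\bM$ is split, $\CP=\CM(\CO)$ for a split reductive model $\CM$ of $\bM$. Its Weyl group is $W_K$, in which $u$ has full support.

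The element $t^\l$ is central in $\breve M$. Put $\g_0=t^{-\l}\g\in\CP$. Then $Y_w(\g)=Y^{\bM}_u(\g_0)$ and $Y^{\bM}_1(\g_0)\subset Y_{t^\l}(\g)$. So Theorems \ref{thm:ADLV}(a) and \ref{thm:ALV}(a) give
\[
\dim Y^{\bM}_u(\g_0)=D+\ell(u),\qquad\dim Y^{\bM}_1(\g_0)\le D.
\]
Both varieties map to $S=\{g\CP\in\breve M/\CP;\ g\i\g_0g\in\CP\}$. Their fibers over $g\CP$ are $g\CY_u(\bar h)$ and $g\CY_1(\bar h)$, where $h=g\i\g_0g$. Let $S_j\subset S$ be the locally closed subset where $e(\bar h)=j$. Then $\dim S_j\le D-j$. By Lemma \ref{lem:finite}(1), the part of $Y^{\bM}_u(\g_0)$ over $S_j$ has dimension less than $D+\ell(u)$ whenever $j>0$.

Let $C_1,C_2$ be top-dimensional components of $Y^{\bM}_u(\g_0)$. Each $C_i$ has a dense open subset that lies over $S_0$ and meets no other component. The nonempty fibers of this subset over $S_0$ have dimension at least $\ell(u)$. Hence there are $g_i\CP\in S_0$ and a top-dimensional component $F_i$ of $\CY_u(\bar h_i)$, where $h_i=g_i\i\g_0g_i$, such that $C_i$ is the only component containing $g_iF_i$.

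Choose a central extension $\bH$ of $\CM$ by a split torus $\mathbf Z$, with simply connected derived group. The flag variety does not change. Lift $\g_0$ to $\bH(\CO)$ and the $g_i$ to $\bH(L)$, keeping the notation. Then $h_i\in\mathbf Z(L)\bH(\CO)$, and every character of $\bH$ takes a unit value at $h_i$. So $h_i\in\bH(\CO)$. By Lemmas \ref{lem:hensel} and \ref{lem:finite}(2), there is $k\in\bH(\CO)$ with $kh_1k\i=h_2$ and $\bar kF_1=F_2$. The image of $g_2kg_1\i$ in $\breve M$ centralizes $\g$ and carries $g_1F_1$ to $g_2F_2$. It therefore carries $C_1$ to $C_2$.
\end{proof}

\section{Special paths and the comparison theorem}

\subsection{Special reduction paths}
Our goal is the following statement about $\tW$.

\begin{proposition}\label{prop:special}
Let $w=xt^\mu y$ be in normal form, with $\mu$ regular or $x=w_0$. Every path in a reduction tree of $w$ has degree at most $\d(w)$, and those of degree $\d(w)$ end at special elements.
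\end{proposition}

For integral Newton points, this is the assertion of \cite[Proposition 3.1]{He25}.

\subsection{Traces at the end points}
Let $z:\Lambda\to\BR_{>0}$ be a homomorphism, and let $E(z)$ be the $\CH$-module induced from the character $\theta_\l\mapsto z(\l)$ of $\CA$. Suppose that $\a$ is a simple root with $z(\a^\vee)=1$. By \eqref{eq:bernstein}, the assignments
\[
T_{s_\a}\longmapsto-1,\qquad\theta_\l\longmapsto z(\l)v^{-\<\l,\a\>}
\]
define a character of the subalgebra generated by $\CA$ and $T_{s_\a}$. This is a rank-one Steinberg character. Let $E_\a(z)$ be the induced $\CH$-module.

The vectors $\tT_x\otimes1$ form a basis of $E(z)$ as $x$ runs over $W_0$. They form a basis of $E_\a(z)$ as $x$ runs over the elements with $x\a>0$. By \eqref{eq:bernstein}, $\theta_\l$ is triangular in these bases. Its diagonal entries are $z(x\i\l)$ and $z(x\i\l)v^{-\<\l,x\a\>}$ respectively. Any translation $t^\l$ satisfies $t^\l\approx t^\nu$ with $\nu$ dominant, so $\tT_{t^\l}$ is conjugate to $\theta_\nu$. We conclude:

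(a) \emph{Each eigenvalue of $\tT_{t^\l}$ on $E(z)$ equals $z(\l')$ for some $\l'\in W_0\l$. Each eigenvalue on $E_\a(z)$ equals $z(\l')v^{-\<\l',\a\>}$ for some $\l'\in W_0\l$ with $\<\l',\a\>\ge0$.}

\begin{lemma}\label{lem:trace}
Let $E$ be $E(z)$ or $E_\a(z)$, and let $u\t$ be standard. Then $v^{-\ell(u)}\tr(\tT_{u\t},E)$ is a polynomial in $v\i$. If $\t$ is a translation, its constant term $c(u\t,E)$ is the sum of the constant eigenvalues of $\tT_\t$ on $e_KE$, counted with multiplicity. In particular $c(u\t,E)\ge0$.
\end{lemma}

\begin{proof}
We take eigenvalues in the field of complex Puiseux series in $v\i$, so that each has a degree in $v$. Put $\pi_y=v^{-2\ell(y)}T_y$ for $y\in W_K$. The operator in question is $\pi_u\tT_\t$. For $s\in K$,
\begin{equation}\label{eq:pi}
\pi_s\pi_y=\begin{cases}\pi_{sy}&\text{if }sy>y,\\(1-v^{-2})\pi_y+v^{-2}\pi_{sy}&\text{if }sy<y.\end{cases}
\end{equation}
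So any product of elements $\pi_y$ acts on $\CH_K$ by a matrix over $\mathbb Z[v^{-2}]$. Its eigenvalues on $\CH_K$, and hence on every $\CH_K$-module, have degree at most $0$.

Choose $k\ge1$ such that $\t^k$ is a translation. We have $\tT_\t\pi_y=\pi_{\t y\t\i}\tT_\t$, and $\t$ is straight. So $(\pi_u\tT_\t)^k=\pi\,\tT_{\t^k}$, where $\pi$ is a product of elements $\pi_y$. The two factors commute. By (a), the eigenvalues of the second also have degree at most $0$. Hence so do those of $\pi_u\tT_\t$. This proves the first claim.

Now let $\t$ be a translation. Then $\tT_\t$ commutes with $\CH_K$, and $\supp(u)=K$. Setting $v\i=0$ in \eqref{eq:pi} makes the matrix of $\pi_u$ on $\CH_K$ triangular. Its only nonzero diagonal entry is a $1$ at the longest element of $W_K$. So $\pi_u$ has just one eigenvalue of degree $0$ on $\CH_K$, namely the eigenvalue $1$ on the line through $e_K$. Its eigenvalues on $(1-e_K)\CH_K$, and hence on $(1-e_K)E$, have negative degree. On $e_KE$ it is the identity. Thus
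\[
\tr(\pi_u\tT_\t,E)=\tr(\tT_\t,e_KE)+O(v\i),
\]
and (a) finishes the proof.
\end{proof}

\subsection{The spherical double coset}\label{sec:spherical}
Fix a dominant $\mu$, and put
\[
m=\d(w_0t^\mu)=\ell(w_0)+\<\mu,\rho\>,\qquad\mathbf 1_\mu=\sum_{w\in W_0t^\mu W_0}T_w.
\]
Choose any reduction tree for each $w\in W_0t^\mu W_0$. Let $R_\mu$ be the set of all paths in these trees.

\begin{proposition}\label{prop:spherical}
Every path in $R_\mu$ has degree at most $m$, and those of degree $m$ end at special elements.
\end{proposition}

\begin{proof}
The statement involves only $\tW$, so we may take $\bG'$ split, with the root datum of $\bG$. Let $\underline p$ be a path in the tree of $w$, of some class $[b']$. The fibers of $X_w(b')\to X_\mu(b')$ have dimension at most $\ell(w_0)$. By Proposition \ref{prop:tree} and Theorem \ref{thm:ADLV}(b),
\[
\deg\underline p\le\dim X_w(b')+\<\nu_{b'},\rho\>\le m-\tfrac12\df(b').
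\]
So $\deg\underline p\le m$. If equality holds, then $\df(b')=0$, and the straight part of $\en(\underline p)$ is a translation by Theorem \ref{thm:ADLV}(a). Now \eqref{eq:trace} and Lemma \ref{lem:trace} give, for $E=E(z)$ or $E_\a(z)$,
\begin{equation}\label{eq:key}
\text{coefficient of $v^{2m}$ in }\tr(\mathbf 1_\mu,E)=\sum_{\underline p\in R_\mu,\ \deg\underline p=m}c(\en(\underline p),E).
\end{equation}

The module $E_\a(z)$ is generated over $\CH_{\mathbb S}$ by a vector on which $T_{s_\a}=-1$. So it is killed by $e_{\mathbb S}$, and hence by $\mathbf 1_\mu=e_{\mathbb S}\mathbf 1_\mu$. The terms on the right of \eqref{eq:key} are nonnegative, so they all vanish for $E=E_\a(z)$. It remains to show that if a standard element $ut^\l$ is not special, then $c(ut^\l,E_\a(z))>0$ for some $\a$ and $z$.

Write $\l=x\nu$ with $x\in W_0$ and $\nu$ dominant. The group $W_\nu$ is generated by simple reflections, and the image of $W_K$ is a proper subgroup of $xW_\nu x\i$. So there is a simple root $\a$ with $\<\nu,\a\>=0$ such that $xs_\a x\i$ is not in that image. Choose $z$ with kernel $\Lambda\cap\mathbb Q\a^\vee$.

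At $v=1$, the module $E_\a(z)$ is induced from a character of $\Lambda\rtimes\{1,s_\a\}$. It is a direct sum of lines, indexed by $W_0/\{1,s_\a\}$ and permuted by $\tW$. The vector $\xi=x\otimes1$ satisfies $t^\l\xi=z(\nu)\xi$. By the choice of $\a$, its translates under $W_K$ lie in distinct lines. So $e_K\xi\ne0$, and $z(\nu)$ is an eigenvalue of $e_Kt^\l$.

The characteristic polynomial of $e_K\tT_{t^\l}$ has no pole at $v=1$. By (a), $\tT_{t^\l}$ therefore has an eigenvalue $z(\l')v^{-\<\l',\a\>}$ on $e_KE_\a(z)$ with $\l'\in W_0\nu$ and $z(\l')=z(\nu)$. Then $\l'-\nu\in\mathbb Q\a^\vee$. For a $W_0$-invariant inner product, $\l'$ and $\nu$ have the same norm and $\nu$ is orthogonal to $\a^\vee$. So $\l'=\nu$, and this eigenvalue is the constant $z(\nu)$. Hence $c(ut^\l,E_\a(z))>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:special}}
We use partial conjugation \cite{He07}, as in \cite[\S3.3]{He25}. We claim that every reduction tree of $w$ is a branch of a reduction tree of $w_0t^\mu$, attached at distance $m-\d(w)$ from the root. Given this, a path of $w$ extends to a path of $w_0t^\mu$ with the same end point and with degree larger by $m-\d(w)$. Proposition \ref{prop:spherical} then applies.

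We prove the claim by induction on $\ell(y)$, and then on $\ell(w_0)-\ell(x)$. Let $w\ne w_0t^\mu$. It suffices to find an element $w'$ that satisfies the hypothesis of the proposition, comes earlier in the induction, and has one of the following properties:
\begin{enumerate}
\item[(i)] $w'\approx w$ and $\d(w')=\d(w)$;
\item[(ii)] $\d(w')=\d(w)+1$, and for some $s\in\mathbb S$ we have $\ell(sw's)=\ell(w')-2$ and $w\in\{sw',w's,sw's\}$.
\end{enumerate}
There are three cases. All lengths are read off from \eqref{eq:length}.
\begin{itemize}
\item If $y\ne1$ and $\mu$ is regular, choose $s$ with $ys<y$ and put $w'=(sx)t^\mu(ys)$. The product $yx$ is unchanged. Then (i) holds if $sx<x$, and (ii) holds if $sx>x$.
\item If $y\neq1$ and $x=w_0$, choose $s$ with $ys<y$ and put $w'=w_0t^\mu(ys)$. This is in normal form, $sw's=(sw_0)t^\mu y$, and (ii) holds.
\item If $y=1$, then $x\ne w_0$, so $\mu$ is regular. Choose $s$ with $sx>x$ and put $w'=(sx)t^\mu$. Then $sw's=xt^\mu s$, and (ii) holds.\qed
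\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}
Since $\df(b)=0$, the hypothesis says that $\dim X_w(b)+\<\nu_b,\rho\>=\d(w)$. So the paths in the set $R$ of Proposition \ref{prop:tree} have degree $\d(w)$. By Proposition \ref{prop:special} they end at special elements. By Proposition \ref{prop:base} each contributes $1$ to $n(Y_w(\g))$. Hence $n(Y_w(\g))=\sharp R=n(X_w(b))$.\qed

\subsection{Proof of Theorem \ref{thm:chi}}
Take $\bG'$ split, with the root datum of $\bG$. The union of the $Y_w(\g)$ over $w\in W_0t^\mu W_0$ is an equivariant bundle over $Y_\mu(\g)$, with fiber the finite flag variety. The same holds for $X_\mu(b)$, which is nonempty by Theorem \ref{thm:ALV}(a). By Theorem \ref{thm:ADLV}(b) and Proposition \ref{prop:tree}, the largest degree of a path of class $[t^\nu]$ in $R_\mu$ is $m$. So by Propositions \ref{prop:tree}, \ref{prop:base} and \ref{prop:spherical}, $n(Y_\mu(\g))$ is the number $N_\nu$ of paths in $R_\mu$ of class $[t^\nu]$ and degree $m$.

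We find $N_\nu$ from \eqref{eq:key} with $E=E(z)$. Let $ut^\l$ be special. All eigenvalues of $\tT_{t^\l}$ on $E(z)$ are constant, so $c(ut^\l,E(z))=\tr(e_K\tT_{t^\l},E(z))$, and this can be computed at $v=1$. There only translations have nonzero trace, so
\[
c(ut^\l,E(z))=\frac1{\sharp W_K}\sum_{x\in W_0}z(x\l)=\sum_{\l'\in W_0\l}z(\l').
\]
For the left side of \eqref{eq:key} we use Macdonald's formula \cite{Mac} (see also \cite[\S2]{NR}):
\[
\mathbf 1_\mu=v^{\<\mu,2\rho\>}P_\mu(\theta;v^{-2})\sum_{x\in W_0}T_x .
\]
Here the Hall--Littlewood polynomial $P_\mu(\theta;v^{-2})$ is central in $\CH$, is a polynomial in $v^{-2}$, and has the character of $V_\mu$ as its constant term. As an $\CH_{\mathbb S}$-module, $E(z)$ is the regular representation. Thus
\[
\tr(\mathbf 1_\mu,E(z))=v^{\<\mu,2\rho\>}P_\mu(z;v^{-2})\sum_{x\in W_0}v^{2\ell(x)},
\]
and \eqref{eq:key} becomes
\[
\tr(z,V_\mu)=\sum_{\nu'\text{ dominant}}N_{\nu'}\sum_{\l'\in W_0\nu'}z(\l').
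\]
The positive characters $z$ are Zariski dense in the dual torus, so $N_\nu=\dim V_\mu(\nu)$.\qed

\subsection{Failure of irreducibility}\label{sec:example}
The proof of \cite[Theorem 2.8]{He25} uses \cite[Theorem 1.1]{HL}, which states that $\CY_u(h)$ is irreducible for $h$ regular and $u$ of full support. We show that neither statement holds in general. Let $\kk=\mathbb C$.

Let $h\in\Sp_4(\mathbb C)$. For one of the two Coxeter elements $c$, the variety $\CY_c(h)$ consists of flags $\<\xi\>\subset\<\xi,h\xi\>$, and
\[
\CY_c(h)=\{[\xi]\in\mathbb P^3;\ (\xi,h\xi)=0\text{ and $\xi,h\xi,h^2\xi$ are linearly independent}\}.
\]
The quadratic form $(\xi,h\xi)$ has the same rank as $h-h\i$. Consider two kinds of regular elements.
\begin{itemize}
\item If $h$ is a single Jordan block, the rank is $3$, and $\CY_c(h)$ is an irreducible surface.
\item Suppose that $h$ has two blocks of size $2$, with eigenvalues $1$ and $-1$. The form is then $a_+^2-a_-^2$, where $a_\pm$ is a linear form on the block of eigenvalue $\pm1$ that vanishes on its eigenline. So $\CY_c(h)=\{a_+=\pm a_-\ne0\}$ is a disjoint union of two planes.
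\end{itemize}

Now let $L_1=L(\varpi)$ with $\varpi^4=\e$. Let $\CO_1$ be its valuation ring, and let $*$ be the involution $\varpi\mapsto-\varpi$. The form $(x,y)=\operatorname{Tr}_{L_1/L}(\varpi^{-3}xy^*)$ is symplectic, and the dual of $\varpi^i\CO_1$ is $\varpi^{-i}\CO_1$. Take
\[
\bG=\Sp(L_1\oplus L_1)=\Sp_8,\qquad\g=(\zeta,-\zeta),\qquad\zeta=\frac{1+\varpi}{1-\varpi}.
\]
Then $\g$ is regular semisimple and $\CO[\g]=\CO_1\times\CO_1$. Its centralizer consists of the pairs $(z_1,z_2)$ with $z_iz_i^*=1$. Each $z_i$ has residue $\pm1$.

Let $K$ be the complement of the middle node of $\tilde C_4$. The corresponding partial affine flag variety is the set of lattices $\CL$ with $\e\CL^\vee\subset\CL\subset\CL^\vee$ and $\dim\CL^\vee/\CL=4$. The reductive quotient of the stabilizer of $\CL$ is $\Sp(\CL^\vee/\CL)\times\Sp(\CL/\e\CL^\vee)$. The affine Springer fiber of $\g$ consists of the three lattices
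\[
\varpi^i\CO_1\oplus\varpi^{2-i}\CO_1,\qquad i=0,1,2,
\]
and each is fixed by $Z_{\breve G}(\g)$.

Let $w=(c,c)\in W_K$. It has length $4$ and fixes a single point of the apartment, so no conjugate is a product of fewer than four reflections. Hence $w$ is standard, its reduction tree is one vertex, and \cite[Theorem 2.8]{He25} gives $n(Y_w(\g))=3$.

However, $Y_w(\g)$ is the disjoint union, over the three lattices, of products of two surfaces $\CY_c(h)$. For $i=0$ and $i=2$, both elements $h$ are single blocks, and we get one component each. For $i=1$, both are of the second kind. We get four components, labelled by the two signs $a_+/a_-$. An element $(z_1,z_2)$ multiplies both signs by the residue of $z_1/z_2$, so these four components form two orbits. Therefore $n(Y_w(\g))=1+2+1=4$.

Here $w$ is not special. For special elements, the centralizer of $\g$ does permute the components of the fibers transitively, by Lemmas \ref{lem:finite} and \ref{lem:hensel}. This is why Theorems \ref{thm:main} and \ref{thm:chi} are unaffected.

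\end{document}
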